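\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Dih}{\operatorname{Dih}}

\title{An elementary proof of the congruence-group counterexample to Kourovka Problem 21.7}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Let $k\ge5$, let $p>3k$ be prime, and let $H$ be the kernel of
$\SL_2(\Z/p^{k+1}\Z)\to\SL_2(\F_p)$. We give a short self-contained
proof that $H\times C_{p^k}$ is IYB and $H$ is not, and that
$H\times(C_{p^k}\rtimes C_2)$ is a supersoluble non-IYB group with IYB
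Sylow subgroups. The case $k=8$ is a theorem of Gong. Our proof needs
neither the Lazard correspondence nor the Baker--Campbell--Hausdorff
formula. Comparing one coefficient in three relations of $\SL_2$ turns
a bijective cocycle into three $3\times3$ matrices, and the
Cayley--Hamilton theorem rules these matrices out. The case $k=5$
gives supersoluble counterexamples of orders $2\cdot17^{20}$ and
$3\cdot19^{20}$.
\end{abstract}

\section{The congruence groups and the question}
A cocycle of a finite group $P$ is a map $b$ from $P$ to a $P$-module
such that $b(gg')=b(g)+g\cdot b(g')$. The groups that have a bijective
cocycle are called involutive Yang--Baxter (IYB) groups. They are
soluble, and the IYB property passes to Sylow subgroups \cite{CJR}.
Question~1.1 of Ced\'o and Okni\'nski \cite{CO}, which is Problem~21.7
of the Kourovka Notebook \cite{KN}, asks whether these two necessary
conditions are together sufficient.

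The first non-IYB $p$-group was found by Bachiller \cite{Bac} by means
of the Lazard correspondence. Gong \cite{Gong} answered the question in
the negative with a non-IYB $p$-group whose product with a cyclic group
is IYB. We give a simpler proof of that result,
\cite[Theorem~1.1]{Gong}, which is the case $k=8$ of the following
theorem. Here $\Dih(C_m)$ is the dihedral group of order $2m$.

\begin{theorem}\label{thm:main}
Let $k\ge5$, let $p>3k$ be prime, and set
\[
 H=\ker\bigl(\SL_2(\Z/p^{k+1}\Z)\longrightarrow\SL_2(\F_p)\bigr),\qquad
 G=H\times\Dih(C_{p^k}).
\]
These groups have orders $p^{3k}$ and $2p^{4k}$, and neither is IYB.
Every Sylow subgroup of $G$ is IYB, and the Sylow $p$-subgroup
$H\times C_{p^k}$ has nilpotency class $k$. Moreover, $G$ is
supersoluble and has the rotation subgroup $C_{p^k}$ as its nilpotent
residual.
\end{theorem}

A soluble group whose Sylow subgroups have class at most two is always
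IYB, by Meng, Ballester-Bolinches and Jim\'enez-Seral \cite{MBJ}.
Cascella and Vendramin \cite{CV} have found much smaller
counterexamples to Problem~21.7, including one of order $1944$ with a
short proof. Their method uses two primes and does not apply to the
$p$-group $H$.

Gong's proof uses the Lazard correspondence three times: to turn a
cocycle into a pre-Lie product (see also \cite{Tr}), to identify the Lie
ring of $H$, and to find its class. We replace it by a comparison of
coefficients in three identities between $2\times2$ matrices. Gong then
shows that the first three powers of an operator $D$ have trace zero,
and concludes from $(\operatorname{ad}D)^5=0$. We need only linear and
quadratic traces, and this shorter route also lowers the bound on $k$
from eight to five.

The groups, the cocycle on $H\times C_{p^k}$, and the use of a unipotent
affine representation and of the Cayley--Hamilton theorem come from
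\cite{Gong}. So does the computation of the quadratic traces, which is a
form of the Casimir argument for Whitehead's lemma. The reduction from
$G$ to $H$ is also Gong's. It rests there on
\cite[Proposition~2.3]{Eis}, and we check directly the case that is
needed. Smoktunowicz \cite{Smo} used a related extraction of a linear
term for strongly nilpotent braces. Over fields, pre-Lie products on
simple Lie algebras were studied by Helmstetter \cite{Hel} and Burde
\cite{Bur}. No result of these papers is used in the proofs.

\section{An obstruction for three matrices}
The relations in the next lemma are preserved when the pairs $(X,x)$,
$(Y,y)$, $(Z,z)$ are permuted cyclically. The words ``by symmetry''
refer to this permutation.

\begin{lemma}\label{lem:obstruction}
Let $S$ be a commutative ring in which $6$ is a unit, let $q\in S$, and
let $V$ be a free $S$-module with basis $x,y,z$. If
$X,Y,Z\in\End_S(V)$ satisfy
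\begin{equation}\label{eq:six}
\begin{aligned}
 {[X,Y]}&=qZ, &\qquad [Y,Z]&=qX, &\qquad [Z,X]&=qY,\\
 Xy-Yx&=qz, & Yz-Zy&=qx, & Zx-Xz&=qy,
\end{aligned}
\end{equation}
then $q^4=0$.
\end{lemma}
\begin{proof}
Write $\equiv$ for entrywise congruence modulo the annihilator of $q$.
Taking traces in \eqref{eq:six} gives $\tr X\equiv\tr Y\equiv\tr Z\equiv0$.
Put $N=X^2+Y^2+Z^2$ and $w=Xx+Yy+Zz$. Then
\[
 Xw-Nx=[X,Y]y+Y(Xy-Yx)+[X,Z]z+Z(Xz-Zx)=q(Zy+Yz-Yz-Zy)=0.
\]
If $w=\alpha x+\beta y+\gamma z$, the second row of \eqref{eq:six}
therefore gives
\[
 Nx=Xw=(\alpha X+\beta Y+\gamma Z)x+q(\beta z-\gamma y).
\]
By symmetry, $N$ has the same diagonal as $\alpha X+\beta Y+\gamma Z$.
Hence $\tr N\equiv0$.

The expression $q\tr Z^2=\tr(XYZ)-\tr(YXZ)$ is unchanged by the cyclic
permutation, so $3\tr Z^2\equiv\tr N\equiv0$. Also
$q\tr(XZ)=\tr(X[X,Y])=0$. By symmetry, every linear combination $U$ of
$X,Y,Z$ has $\tr U\equiv\tr U^2\equiv0$. The Cayley--Hamilton theorem
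then says that $U^3$ is congruent to a scalar.

Moving $Z$ to the right with \eqref{eq:six}, we find
\begin{align*}
 \tfrac12\bigl((Z+X)^3+(Z-X)^3\bigr)-Z^3
   &=X^2Z+XZX+ZX^2=3X^2Z+q(2XY+YX),\\
 \tfrac12\bigl((Z+Y)^3+(Z-Y)^3\bigr)-Z^3
   &=Y^2Z+YZY+ZY^2=3Y^2Z-q(2YX+XY).
\end{align*}
The sum of these two lines and $3Z^3$ is $QZ$, where $Q=3N+q^2$. Thus
$QZ$ is congruent to a scalar. By symmetry $QX\equiv\xi$ and
$QY\equiv\eta$ for scalars $\xi,\eta$, and so
\[
 qQz=Q(Xy-Yx)\equiv\xi y-\eta x.
\]
The right side has no $z$-coordinate. By symmetry all diagonal entries
of $qQ$ are congruent to zero. Hence $0\equiv q\tr Q\equiv3q^3$, that
is, $q^4=0$.
\end{proof}

\section{Passage from the group to the matrices}
Keep the notation of Theorem~\ref{thm:main}, and put $R=\Z/p^k\Z$,
$O=\Z/p^{k+1}\Z$, $J=pM_2(O)$ and $P=1+J$. As $k<p$, the series for
$\exp$ and $\log$, cut off after degree $k$, are inverse isomorphisms
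between $pO$ and $1+pO$. So the scalar matrices in $P$ form a cyclic
group $M$ of order $p^k$. The determinant $P\to1+pO$ has kernel $H$, and
on $M$ it is squaring, which is bijective. Therefore $P=H\times M$ and
$|H|=p^{3k}$.

Define three homomorphisms from the additive group of $R$ to $H$ by
\[
 t(r)=\begin{pmatrix}\exp(pr)&0\\0&\exp(-pr)\end{pmatrix},\qquad
 u(r)=\begin{pmatrix}1&pr\\0&1\end{pmatrix},\qquad
 v(r)=\begin{pmatrix}1&0\\pr&1\end{pmatrix}.
\]
With $\delta=1+p^2rs$, matrix multiplication gives
\begin{equation}\label{eq:group}
\begin{aligned}
 t(r)\,u(s)&=u\bigl(s\exp(2pr)\bigr)\,t(r),\\
 t(r)\,v(s)&=v\bigl(s\exp(-2pr)\bigr)\,t(r),\\
 u(r)\,v(s)&=v(s/\delta)\,t(p^{-1}\log\delta)\,u(r/\delta).
\end{aligned}
\end{equation}
The arguments on the right are given by the finite expansions
\[
 s\exp(\pm2pr)=s\pm2prs+\cdots,\qquad
 \delta^{-1}=1-p^2rs+\cdots,\qquad
 p^{-1}\log\delta=prs-\tfrac12p^3r^2s^2+\cdots.
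\]
Thus every argument in \eqref{eq:group} is a polynomial in $R[r,s]$
without constant term, whose coefficients of degree $j$ are divisible
by $p^{j-1}$.

\begin{lemma}\label{lem:passage}
If $H$ is IYB, then \eqref{eq:six} has a solution with $q=p$ over the
ring $S=R\otimes\Z[i]$, where $i^2=-1$.
\end{lemma}
\begin{proof}
Let $b:H\to A$ be a bijective cocycle, and put $n=3k<p$. The formula
$\rho(g)(a,m)=(g\cdot a+mb(g),m)$ defines a representation of $H$ on
$A_0=A\oplus\Z$. With $o=(0,1)$ we have $b(g)=(\rho(g)-1)o$. Since $H$
and $A$ are $p$-groups, a composition series
$A=A_1>\dots>A_{n+1}=0$ of the module $A$ has trivial factors of order
$p$. Set $A_l=0$ for $l>n+1$. For $j\ge1$, let $I_j$ consist of the
endomorphisms of $A_0$ that map every $A_l$ into $A_{l+j}$. Then
\[
 I_jI_l\subseteq I_{j+l},\qquad pI_j\subseteq I_{j+1},\qquad
 I_{n+1}=0,\qquad \rho(H)\subseteq1+I_1.
\]
As $n<p$, the series for $\exp$ and $\log$, cut off after degree $n$,
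are inverse bijections between $I_1$ and $1+I_1$. Let $D,E,F$ be the
logarithms of $\rho(t(1))$, $\rho(u(1))$, $\rho(v(1))$. For integers $r$
we have
\[
 \rho(t(r))=\exp(rD),\qquad \rho(u(r))=\exp(rE),\qquad
 \rho(v(r))=\exp(rF).
\]
Taking $r=p^k$ shows that $p^k$ annihilates $D$, $E$ and $F$.

Apply $\rho$ to \eqref{eq:group}. Each factor becomes $\exp(\varphi T)$,
where $\varphi\in R[r,s]$ is its argument and $T\in\{D,E,F\}$. For
$j\ge1$, the coefficients of degree $j$ in $\varphi T$ lie in
$p^{j-1}I_1\subseteq I_j$. This property passes to exponentials and to
their products. Hence both sides of each identity are polynomials in
$r,s$ of degree at most $n<p$. They agree for $r,s\in\{0,\dots,p-1\}$,
and the Vandermonde determinant of these values is prime to $p$, so they
have the same coefficients. The coefficients of $rs$ give
\begin{equation}\label{eq:lie}
 DE=ED+2pE,\qquad DF=FD-2pF,\qquad EF=FE+pD.
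\end{equation}

Next let $\alpha,\beta,\gamma$ be integers, not all divisible by $p$.
Then $g=t(p^{k-1}\alpha)\,u(p^{k-1}\beta)\,v(p^{k-1}\gamma)$ is not the
identity. Since $2(k-1)\ge k$, we have
$\rho(g)=1+p^{k-1}(\alpha D+\beta E+\gamma F)$, and therefore
\[
 p^{k-1}(\alpha Do+\beta Eo+\gamma Fo)=b(g)\ne b(1)=0.
\]
It follows that $Do,Eo,Fo$ are linearly independent over $R$. As
$|A|=p^{3k}$, they form an $R$-basis of $A$.

Finally, tensor with $\Z[i]$ and put
\[
 X=\tfrac i2D,\qquad Y=\tfrac12(E-F),\qquad Z=\tfrac i2(E+F).
\]
The vectors $x=Xo$, $y=Yo$, $z=Zo$ form an $S$-basis of
$V=A\otimes\Z[i]$. The relations \eqref{eq:lie} become the first row of
\eqref{eq:six}, and evaluating that row at $o$ gives the second. The
restrictions of $X,Y,Z$ to $V$ are the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $k\ge5$, we have $p^4\ne0$ in $S$. By
Lemmas~\ref{lem:obstruction} and~\ref{lem:passage}, $H$ is not IYB.

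Identify $M$ with the rotation subgroup, so that $P$ is the normal Sylow
$p$-subgroup of $G$, of order $p^{4k}$ and index two. It acts on $J$ by
left multiplication, with the bijective cocycle $g\mapsto g-1$. A Sylow
$2$-subgroup has order two, and its identity map is a cocycle for the
trivial action. So all Sylow subgroups of $G$ are IYB.

The class of $P$ is at most $k$, because
$[1+J^j,1+J]\subseteq1+J^{j+1}$ and $J^{k+1}=0$. By \eqref{eq:group},
the commutator of $t(1)$ with $u(s)$ is $u((\exp(2p)-1)s)$, where
$\exp(2p)-1$ is $p$ times a unit. Taking this commutator $k-1$ times,
starting from $u(1)$, leaves a nontrivial element. Hence the class is
exactly $k$. Both direct factors of $G$ are supersoluble, so $G$ is too.
The quotient $G/M\cong H\times C_2$ is nilpotent and $[M,G]=M$, so $M$
is the nilpotent residual.

Suppose that $b:G\to A$ is a bijective cocycle. Write $A=B\oplus B'$,
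where $B$ and $B'$ are submodules of orders $p^{4k}$ and $2$. The
preimage of a submodule under $b$ is a subgroup, so $b^{-1}(B)=P$ and
$b^{-1}(B')=\langle\tau\rangle$ with $\tau$ of order two. Such an
element is a reflection in the dihedral factor, so $C_P(\tau)=H$. Any
$g\in P$ acts trivially on $B'$, and thus
\[
 b(g\tau)=b(g)+b(\tau),\qquad b(\tau g)=b(\tau)+\tau\cdot b(g).
\]
Hence $g$ commutes with $\tau$ exactly when $\tau$ fixes $b(g)$. So $b$
maps $H$ bijectively onto the group of fixed points of $\tau$ in $B$,
which is an $H$-submodule. This would make $H$ an IYB group, and
therefore $G$ is not IYB.
\end{proof}

The construction of \cite[Corollary~3.2]{Gong}, which has order
$3\cdot31^{32}$, can now be carried out with $k=5$.

\begin{corollary}\label{cor:odd}
There is a supersoluble non-IYB group of odd order $3\cdot19^{20}$ all
of whose Sylow subgroups are IYB.
\end{corollary}
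\begin{proof}
Take $k=5$ and $p=19$. Since $3$ divides $p-1$, the cyclic group $M$ has
a fixed-point-free automorphism of order three. The resulting group
$H\times(M\rtimes C_3)$ is supersoluble, and its Sylow subgroups $P$ and
$C_3$ are IYB. Every element of order three has centralizer $H$ in $P$,
and $P$ can act only trivially on a group of order three. The last
paragraph of the preceding proof therefore applies with $|B'|=3$ and
$\tau$ of order three.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bac} D.~Bachiller, Counterexample to a conjecture about braces,
\emph{J. Algebra} \textbf{453} (2016), 160--176.
\bibitem{Bur} D.~Burde, Left-symmetric structures on simple modular Lie
algebras, \emph{J. Algebra} \textbf{169} (1994), 112--138.
\bibitem{CV} R.~Cascella and L.~Vendramin, A note on IYB groups,
arXiv:2612.11565 (2026).
\bibitem{CJR} F.~Ced\'o, E.~Jespers and \'A.~del R\'io,
Involutive Yang--Baxter groups, \emph{Trans. Amer. Math. Soc.}
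\textbf{362} (2010), 2541--2558.
\bibitem{CO} F.~Ced\'o and J.~Okni\'nski, New classes of IYB groups,
arXiv:2502.14805 (2025).
\bibitem{Eis} F.~Eisele, On the IYB-property in some solvable groups,
\emph{Arch. Math. (Basel)} \textbf{101} (2013), 309--318.
\bibitem{Gong} L.~Gong, A congruence-group counterexample to Kourovka
Problem 21.7, arXiv:2611.13792 (2026).
\bibitem{Hel} J.~Helmstetter, Radical d'une alg\`ebre sym\'etrique \`a
gauche, \emph{Ann. Inst. Fourier} \textbf{29} (1979), no.~4, 17--35.
\bibitem{KN} E.~I.~Khukhro and V.~D.~Mazurov (eds.),
\emph{The Kourovka Notebook}, 21st issue (2026), Problem~21.7.
\bibitem{MBJ} H.~Meng, A.~Ballester-Bolinches and P.~Jim\'enez-Seral,
Finite soluble groups with Sylow subgroups of class at most two are
IYB-groups, arXiv:2611.11451 (2026).
\bibitem{Smo} A.~Smoktunowicz, A new formula for Lazard's correspondence
for finite braces and pre-Lie algebras, arXiv:2011.07611 (2020).
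\bibitem{Tr} S.~Trappeniers, A Lazard correspondence for post-Lie rings
and skew braces, arXiv:2406.02475 (2024).
\end{thebibliography}
\end{document}
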